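# The congruence kernel of a self-replicating branch group is virtually nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi, Siegenthaler and Zalesskii proved that the congruence kernel of a self-similar regular branch group is abelian-by-(finite exponent). We prove that it is virtually nilpotent, with sharp bounds on the index and the class, and that the branch kernel is central in an open subgroup of it. Virtual nilpotence also holds for all self-replicating branch groups, regular or not. We construct examples showing that every finite group and every nilpotency class occurs. Without self-similarity, the congruence kernel of a finitely generated just infinite branch group can contain every second countable profinite group.

## 1. Introduction

### 1.1 Setting

Let $T$ be a locally finite, spherically homogeneous rooted tree in which every vertex has at least two children. Write $|v|$ for the level of a vertex $v$, $L_n$ for the $n$-th level, $T_v$ for the subtree at $v$, and $w\ge v$ if $w\in T_v$. Groups act on the right.

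For $G\le\operatorname{Aut}T$ we use the following subgroups of $G$.

- $\mathrm{St}(v)$ is the stabiliser of $v$, and $\mathrm{St}(n)$ is the pointwise stabiliser of $L_n$.
- $\mathrm{Fix}(v)$ is the pointwise stabiliser of $T_v$.
- $\mathrm{Rist}(v)$ is the pointwise stabiliser of $T\setminus T_v$, and $\mathrm{Rist}(n)=\prod_{v\in L_n}\mathrm{Rist}(v)$.

The group $G$ is a *branch group* if it is transitive on every level and every $\mathrm{Rist}(n)$ has finite index. Throughout, **a bar denotes closure in the profinite completion** $\widehat G$. The *congruence kernel* and the *branch kernel* are
$$C=\bigcap_n\overline{\mathrm{St}(n)},\qquad B=\bigcap_n\overline{\mathrm{Rist}(n)},$$
and $C/B$ is the *rigid kernel*. Thus $C$ is the kernel of the action of $\widehat G$ on $T$.

Suppose $T=X^*$ is the tree of words over a finite alphabet $X$. The section $g|_v$ is defined by $(vw)^g=v^gw^{g|_v}$. We write $v*g$ for the automorphism acting as $g$ on $T_v$ and trivially elsewhere. The group $G$ is *self-similar* if it contains all sections of its elements. In that case $\pi_v(g)=g|_v$ defines a homomorphism $\pi_v\colon\mathrm{St}(v)\to G$. A level-transitive self-similar group $G$ is called

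- *self-replicating* (also recurrent, or fractal) if $\pi_x$ is onto for all $x\in X$;
- *virtually self-replicating* if the image of $\pi_x$ has finite index in $G$ for all $x\in X$;
- *weakly regular branch over $K$*, where $1\ne K\le G$, if $x*K\le K$ for all $x\in X$;
- *regular branch over $K$* if, in addition, $K$ has finite index in $G$.

In the last definition $K$ can always be replaced by its normal core. The virtually self-replicating branch groups include all self-similar regular branch groups and all self-replicating branch groups.

### 1.2 Previous results

Pervova [8] found the first branch groups with $C\neq1$. Bartholdi, Siegenthaler and Zalesskii [1] proved that $B$ is always abelian. For self-similar regular branch groups they proved that $C/B$ has finite exponent, so that $C$ is abelian-by-(finite exponent), and that $C$ does not depend on the choice of such an action [1, Theorems A–C]. Garrido [3] then proved that, for every branch group, none of the three kernels depends on the branch action.

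To my knowledge, the structure theorem of [1] has remained the strongest general restriction on the isomorphism type of $C$. The following is known about rigid kernels.

- The Hanoi towers group has a Klein four-group as rigid kernel, and its congruence kernel is virtually abelian but not nilpotent [1].
- Skipper [13] gave further groups with non-trivial rigid kernel.
- Garrido and Šunić [4] described the rigid kernel of a self-similar regular branch group as a tree shift of finite type. They found examples where it is an infinite elementary abelian $2$-group.
- Saha and Krishna [10] found self-replicating branch groups that are not regular branch and whose rigid kernel is abelian and not torsion. So the finite exponent theorem fails for self-replicating branch groups in general.

All previously computed rigid kernels that I know of are abelian.

### 1.3 New results

**Theorem A.** *Let $G$ be a virtually self-replicating branch group. Then $C$ has an open subgroup $C^\circ$, normal in $\widehat G$, such that*

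1. *$C^\circ$ is nilpotent;*
2. *$B$ is contained in the centre $Z(C^\circ)$;*
3. *$C^\circ/Z(C^\circ)$ has finite exponent.*

*Suppose moreover that $G$ is regular branch over a normal subgroup $K$, and that the Sylow subgroups of $G/K$ have class at most $c$. Then $|C:C^\circ|\le|G:K|$, the class of $C^\circ/B$ is at most $c$, and the class of $C^\circ$ is at most $c+1$.*

Finite generation is not assumed. Part (3) extends the conclusion "abelian-by-(finite exponent)" beyond regular branch groups. Parts (1) and (2) are new even for regular branch groups. The non-regular case uses the following result.

**Theorem B.** *A virtually self-replicating branch group $G$ is weakly regular branch over a normal subgroup $K$ with $G/K$ virtually abelian. In particular, if $G$ is just infinite, then it is regular branch.*

There is also a criterion that needs no self-similarity. For a branch group put
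$$\kappa_n=|\mathrm{St}(v):\mathrm{Fix}(v)\mathrm{Rist}(v)|\qquad(v\in L_n).$$
This is the index of $\mathrm{Rist}(v)$ in the group induced by $\mathrm{St}(v)$ on $T_v$.

**Theorem C.** *Let $G$ be a branch group with $\kappa=\liminf\kappa_n<\infty$. Then $C$ has an open nilpotent subgroup of class at most $1+\log_2\kappa$ whose centre contains $B$.*

Finally, we give examples showing that these results are sharp.

**Theorem D.** *In each of the following cases there is a finitely generated just infinite branch group $G$ with the stated properties.*

1. *Given a finite group $Q$: the group $G$ is self-replicating and regular branch over a normal subgroup $K$, with $G/K\cong C\cong Q$ and $B=1$.*
2. *Given $c\ge1$: the group $G$ is self-replicating and regular branch over a normal subgroup $K$, and $G/K$ is a $2$-group of class $c$. Every open subgroup of $C$ has class exactly $c+1$, and every open subgroup of $C/B$ has class exactly $c$.*
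3. *Given $f\colon\mathbb N\to[1,\infty)$ tending to infinity: $\kappa_n\le f(n)$ for all $n$, $B=1$, and every second countable profinite group embeds in $C$.*
4. *The group $G$ is a branch group on the $7$-ary tree, and $C\cong\mathrm{Alt}(5)^{\mathbb N}$.*

By (1) with $Q$ non-abelian simple, and by (2), all three bounds in Theorem A are attained. By (3), the hypothesis of Theorem C cannot be relaxed to any bound tending to infinity. By (4), acting on a regular tree is not enough for Theorem A.

## 2. Preliminaries

We use the following standard facts about profinite completions [9, Section 3.2].

- If $H\le G$ has finite index, then $\overline H$ is open, has the same index, and is the profinite completion of $H$. Moreover $\overline{H\cap F}=\overline H\cap\overline F$ for every $F\le G$.
- If $\varphi\colon H_1\to H_2$ has image of finite index, then the kernel of the induced map $\widehat{H_1}\to\widehat{H_2}$ is the closure of $\ker\varphi$.
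- Profinite completion commutes with finite direct products.

We also use two facts about a branch group $G$.

**(F1)** Every non-trivial normal subgroup of $G$ contains $\mathrm{Rist}(n)'$ for some $n$. See [5, proof of Theorem 4] or [1, Corollary 2.3].

**(F2)** No non-trivial normal subgroup of $G$ is abelian [1, Corollary 2.12].

Since $G$ is infinite, (F1) applies to every normal subgroup of finite index. Hence
$$\bigcap_n\overline{\mathrm{Rist}(n)'}=1.\tag{2.1}$$

## 3. A pronilpotent subgroup of the congruence kernel

In this section $G$ is any branch group. Put
$$R_v=\overline{\mathrm{Rist}(v)},\qquad R(n)=\overline{\mathrm{Rist}(n)}=\prod_{v\in L_n}R_v,\qquad N_v=C\cap\overline{\mathrm{Fix}(v)}.$$
We have $N_v^g=N_{v^g}$ for $g\in\widehat G$, so $N_v$ is normal in $C$. Also $N_v\le N_w$ for $w\ge v$. Since $\mathrm{Fix}(v)$ and $\mathrm{Rist}(v)$ commute, $[N_v,R_v]=1$.

Let $J_v$ be the closed subgroup generated by all $N_w$ with $w\ge v$, and define
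$$C^\circ=\bigcap_{v\in T}J_v .$$
We have $J_v^g=J_{v^g}$, and $J_w\le J_v$ for $w\ge v$. So $C^\circ$ is a closed normal subgroup of $\widehat G$. The index $j_n=|C:J_v|$ depends only on $n=|v|$ and is non-decreasing in $n$.

**Lemma 3.1.** *If $m>|v|$, then $C\cap R(m)\le J_v$. Consequently every $j_n$ is finite and $B\le C^\circ$. If the sequence $(j_n)$ is bounded, then $C^\circ$ is open in $C$.*

*Proof.* The group $R_u$ acts trivially outside $T_u$. So if a product of elements $r_u\in R_u$, $u\in L_m$, acts trivially on $T$, then each factor does. That is,
$$C\cap R(m)=\prod_{u\in L_m}(C\cap R_u).\tag{3.1}$$
Given $u\in L_m$, choose $w\in L_m$ with $w\ge v$ and $w\ne u$. Then $\mathrm{Rist}(u)\le\mathrm{Fix}(w)$, so $C\cap R_u\le N_w\le J_v$. This proves the first assertion and its two consequences.

If $(j_n)$ is bounded, it is constant from some $n$ on. Then $J_w=J_v$ whenever $w\ge v$ and $v\in L_n$. So $C^\circ=\bigcap_{v\in L_n}J_v$, which is open in $C$. ∎

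**Lemma 3.2.** *For every open normal subgroup $U$ of $\widehat G$ there is $s(U)\ge1$ such that $N_wU=N_vU$ whenever $w\ge v$ and $|v|\ge s(U)$. In particular, $C^\circ\le J_v\le N_vU$ for $|v|\ge s(U)$.*

*Proof.* By level-transitivity, the order of $N_vU/U$ depends only on $|v|$. It is non-decreasing in $|v|$ and at most $|\widehat G:U|$, so it is eventually constant. ∎

**Proposition 3.3.** *For every branch group:*

1. *$C^\circ$ is pronilpotent;*
2. *for each $n$ there is $m$ with $[C^\circ,R(m)]\le\overline{\mathrm{Rist}(n)'}$;*
3. *$B\le Z(C^\circ)$.*

*Proof.* (1) Let $U$ be open and normal in $\widehat G$. Put $n=s(U)$ and write $L_n=\{v_1,\dots,v_k\}$. The groups $F_i=\mathrm{Fix}(v_i)\cap\mathrm{St}(n)$ are normal in $\mathrm{St}(n)$ and have trivial intersection. Hence the left-normed commutator $[g_1,\dots,g_k]$ is trivial whenever $g_i\in F_i$ for all $i$. By continuity the same holds for $g_i\in\overline{F_i}$.

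Now $\overline{F_i}=\overline{\mathrm{Fix}(v_i)}\cap\overline{\mathrm{St}(n)}$ contains $N_{v_i}$, and $C^\circ\le N_{v_i}U$ for every $i$. So every left-normed commutator of length $k$ in $C^\circ$ lies in $U$. Thus $C^\circ U/U$ is nilpotent.

(2) Take $m\ge\max\{n,s(R(n))\}$ and $v\in L_m$. Then $C^\circ\le N_vR(n)$ by Lemma 3.2. The group $N_v$ centralises $R_v$. Since $R_v\le R(n)$, the group $R(n)$ centralises $R_v$ modulo the normal subgroup $\overline{\mathrm{Rist}(n)'}$. So $C^\circ$ centralises every factor $R_v$ of $R(m)$ modulo that subgroup.

(3) We have $B\le C^\circ$ by Lemma 3.1. As $B\le R(m)$ for all $m$, part (2) and (2.1) give $[C^\circ,B]=1$. ∎

**Proof of Theorem C.** There are infinitely many $m$ with $\kappa_m=\kappa$. For such $m$ and $w\in L_m$ put
$$O_w=\overline{\mathrm{Fix}(w)\mathrm{Rist}(w)}=\overline{\mathrm{Fix}(w)}\,R_w .$$
This is an open normal subgroup of index $\kappa$ in $\overline{\mathrm{St}(w)}$, and $\overline{\mathrm{St}(w)}$ contains $C$.

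Suppose $gr\in C$ with $g\in\overline{\mathrm{Fix}(w)}$ and $r\in R_w$. Then $r$ acts trivially on $T_w$, so $r\in C$, and hence $g\in C$. Thus $C\cap O_w=N_w(C\cap R_w)$. By Lemma 3.1 this group lies in $J_v$ for every proper ancestor $v$ of $w$. Hence $j_n\le\kappa$ for all $n$, and $C^\circ$ is open in $C$.

By Proposition 3.3(1), the image of $C^\circ$ in $\overline{\mathrm{St}(w)}/O_w$ is nilpotent. Its class is at most $k=\lfloor\log_2\kappa\rfloor$. Since $\bigcap_{w\in L_m}\mathrm{Fix}(w)\mathrm{Rist}(w)=\mathrm{Rist}(m)$, we obtain
$$\gamma_{k+1}(C^\circ)\le\bigcap_{w\in L_m}O_w=R(m).$$
This holds for infinitely many $m$, so $\gamma_{k+1}(C^\circ)\le B\le Z(C^\circ)$. ∎

## 4. Virtually self-replicating groups

In this section $G\le\operatorname{Aut}X^*$ is a virtually self-replicating branch group. Since $\pi_{vx}=\pi_x\circ\pi_v$ on $\mathrm{St}(vx)$, induction shows that every $\pi_v$ has image of finite index in $G$. Put
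$$K_v=\pi_v(\mathrm{Rist}(v))=\{g\in\operatorname{Aut}X^*: v*g\in G\}.$$
This group equals $\pi_v(\mathrm{Rist}(|v|))$, so it also has finite index in $G$.

### 4.1 Proof of Theorem B

Self-similarity gives $K_{uv}\le K_v$ for all words $u,v$. For $h\in G$, the group $K_{v^h}$ is the conjugate of $K_v$ by $h|_v\in G$. So $k_n=|G:K_v|$ depends only on $n=|v|$, and $t_n=k_{n+1}/k_n$ is a positive integer.

Let $K_v$ act on the set $\Omega_{u,v}$ of right cosets of $K_{uv}$ in $K_v$. For all words $z,w$ we have
$$w*g\in K_z\iff g\in K_{zw}.\tag{4.1}$$
So $w*K_{vw}$ is a subgroup of $K_v$, and the stabiliser of the trivial coset in it is $w*K_{uvw}$. Therefore
$$|K_{vw}:K_{uvw}|\le|K_v:K_{uv}|,\tag{4.2}$$
with equality exactly when $w*K_{vw}$ is transitive on $\Omega_{u,v}$.

Taking $|u|=|w|=1$ gives $t_{n+1}\le t_n$. Hence there are $n_0$ and $t$ with $t_n=t$ for all $n\ge n_0$. Let $|v|=n_0$. Both sides of (4.2) then equal $t^{|u|}$, for all $u$ and $w$. So the groups $w*K_{vw}$ with $w\in X^2$ are all transitive on $\Omega_{u,v}$. They commute pairwise, and there are at least four of them.

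If $P_1,P_2,P_3$ are pairwise commuting transitive permutation groups on a set, then each is abelian. Indeed, the centraliser of $P_1$ is semiregular and contains the transitive groups $P_2$ and $P_3$. So it equals both of them, and $P_2=P_3$ is abelian; the same holds for $P_1$ by symmetry.

It follows that $w*K_{vw}'$ acts trivially on $\Omega_{u,v}$ for each $w\in X^2$. By (4.1),
$$K_{vw}'\le K_{uvw}\qquad(u\in X^*,\ |v|=n_0,\ |w|=2).$$

Let $H$ be a normal subgroup of finite index in $G$ that lies in $K_z$ for all $z$ of length $n_0+2$. Then $H'\le K_z$ whenever $|z|\ge n_0+2$. Since $K_{uz}\le K_z$, this holds for every $z$. So $H'$ lies in $K_\infty=\bigcap_zK_z$. By (4.1), $x*K_\infty\le K_\infty$ for all $x\in X$.

Let $K$ be the normal core of $K_\infty$ in $G$. It contains $H'$, so $G/K$ is virtually abelian, and $K\neq1$ by (F2). The subgroup $\prod_{x\in X}x*K$ of $K_\infty$ is normal in $G$ by self-similarity, so it lies in $K$. Thus $G$ is weakly regular branch over $K$. If $G$ is just infinite, then $K$ has finite index. ∎

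### 4.2 The subgroup $C^\circ$ is open

By the facts in Section 2, each $\pi_v$ extends to a continuous homomorphism $\pi_v\colon\overline{\mathrm{St}(v)}\to\widehat G$ with kernel $\overline{\mathrm{Fix}(v)}$. Also $\mathrm{St}(n)$ embeds with finite index in $G^{X^n}$, so the map
$$\psi_n=(\pi_v)_{v\in X^n}\colon\overline{\mathrm{St}(n)}\longrightarrow\widehat G^{X^n}$$
is injective.

By continuity, $(vw)^g=vw^{\pi_v(g)}$ for all $g\in\overline{\mathrm{St}(v)}$. Hence $\pi_v(C)\le C$. On $C$ we have $\pi_{vw}=\pi_w\circ\pi_v$, and the kernel of $\pi_v$ on $C$ is $N_v$. Therefore
$$N_{vw}=\{g\in C:\pi_v(g)\in N_w\}.\tag{4.3}$$
It follows that $\pi_v(J_{vw})\le J_w$ for all $w$, and so
$$\pi_v(C^\circ)\le C^\circ.\tag{4.4}$$
Finally, $\pi_v(R_v)=\overline{K_v}$, and an element $g\in R_v$ acts trivially on the tree if and only if $\pi_v(g)$ does. So
$$\pi_v(C\cap R_v)=C\cap\overline{K_v}.\tag{4.5}$$

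**Proposition 4.1.** *The subgroup $C^\circ$ is open in $C$.*

*Proof.* Fix $x\in X$ and an open normal subgroup $U$ of $\widehat G$ contained in $\overline{K_x}$. By (4.5), $C\cap U\le\pi_x(C)$.

Let $|v|\ge s(U)$ and $w\ge v$. By Lemma 3.2 we have $N_v\le N_w\le N_vU$, so $N_w=N_v(N_w\cap U)$. By (4.3),
$$N_w\cap U\le N_w\cap\pi_x(C)=\pi_x(N_{xw})\le\pi_x(J_{xv}).$$
Thus the closed subgroup $N_v\,\pi_x(J_{xv})$ contains $N_w$ for every $w\ge v$, and so it contains $J_v$.

Now let $g\in C$ satisfy $\pi_x(g)\in J_v$. Write $\pi_x(g)=a\,\pi_x(b)$ with $a\in N_v$ and $b\in J_{xv}$. By (4.3), $gb^{-1}\in N_{xv}$, so $g\in J_{xv}$.

Hence $J_{xv}$ contains the preimage of $J_v$ under $\pi_x\colon C\to C$, and $|C:J_{xv}|\le|C:J_v|$. This says that $j_{n+1}\le j_n$ for all $n\ge s(U)$. So $(j_n)$ is bounded, and Lemma 3.1 applies. ∎

### 4.3 Proof of Theorem A

Openness is Proposition 4.1, and (2) is Proposition 3.3(3).

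By Theorem B, $G$ is weakly regular branch over some normal subgroup $K$. Then $v*K\le\mathrm{Rist}(v)$ for all $v$. So for every $n$,
$$\psi_n(R(n))\ge\overline K^{\,X^n},\qquad\psi_n\big(\overline{\mathrm{Rist}(n)'}\big)\ge\overline{K'}^{\,X^n}.\tag{4.6}$$
Suppose $g\in C$ and $\pi_v(g)\in\overline{K'}$ for all $v$. By (4.6) and the injectivity of $\psi_n$, the element $g$ lies in every $\overline{\mathrm{Rist}(n)'}$. So $g=1$ by (2.1). In view of (4.4), the maps $\pi_v$ therefore embed $C^\circ$ in a Cartesian power of the single group
$$P=C^\circ\,\overline{K'}\big/\overline{K'} .$$

By (F2), $K'\ne1$. By (F1) and Proposition 3.3(2), there is $m$ with $[C^\circ,R(m)]\le\overline{K'}$. So the image of $C^\circ\cap R(m)$ is central in $P$. The group $C^\circ/(C^\circ\cap R(m))$ is finite, and it is nilpotent by Proposition 3.3(1). Let $k$ be its class and $e$ its exponent. Then $P$ satisfies the laws
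$$[x_1,\dots,x_{k+2}]=1\qquad\text{and}\qquad[x_1^e,x_2]=1 .$$
Hence $C^\circ$ satisfies them too. This proves (1) and (3).

Now let $G$ be regular branch over a given normal subgroup $K$. The inclusions (4.6) hold for this $K$, and the first one shows that
$$\text{the kernel of }\ C\to(G/K)^{X^*},\quad g\mapsto\big(\pi_v(g)\overline K\big)_v,\quad\text{lies in }B.\tag{4.7}$$
The image of $C^\circ$ in each coordinate is a nilpotent subgroup of $G/K$, so it has class at most $c$. Hence $\gamma_{c+1}(C^\circ)\le B\le Z(C^\circ)$, which gives both bounds on the class.

Since $C^\circ$ is open in $C$ and contains $B=\bigcap_n(C\cap R(n))$, compactness gives $n$ with $C\cap R(n)\le C^\circ$. For $v\in X^n$, (4.5) and (4.4) yield
$$C\cap\overline K\le C\cap\overline{K_v}=\pi_v(C\cap R_v)\le C^\circ .$$
So $|C:C^\circ|\le|G:K|$. ∎

**Corollary 4.2.** *Let $G$ be a virtually self-replicating branch group. Each of $C$ and $C/B$ is either finite or not topologically finitely generated. If $C$ is torsion-free, then it is virtually abelian.*

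*Proof.* Let $P$ be $C$ or $C/B$, and suppose that $P$ is infinite. For $m\ge n$ we have $R(m)=\prod_{v\in X^n}(R(m)\cap R_v)$, and hence $B=\prod_{v\in X^n}(B\cap R_v)$. Together with (3.1), this shows that $P$ has an open subgroup which is a direct product of $|X|^n$ isomorphic non-trivial groups. So some closed subgroup of $P$ maps onto $(\mathbb Z/p)^{|X|^n}$ for some prime $p$. As $n$ is arbitrary, there is no bound on the number of generators of closed subgroups of $P$.

In a finitely generated virtually nilpotent profinite group there is such a bound, because an open subgroup has a finite series with procyclic factors. So $P$ is not finitely generated.

For the last statement, roots are unique in torsion-free nilpotent groups. So the law $[x_1^e,x_2]=1$ forces $C^\circ$ to be abelian. ∎

## 5. Branch groups with prescribed congruence kernel

The construction below uses directed automorphisms and a commutator argument in the manner of Neumann [7] and Segal [11]. We add finite groups acting on all letters of a word at once, and these produce the congruence kernel.

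Write $\Delta(q)$ for the constant tuple with value $q$. Suppose we are given the following data for all $n\ge0$.

- **(D1)** A finite set $X_n$, distinct points $o_n,y_n\in X_n$, and a transitive group $A_n\le\mathrm{Sym}(X_n)$. Some element of $A_n$ fixes $o_n$ and moves $y_n$.
- **(D2)** Finite groups $Q_0\le Q_1\le\cdots$, and injective homomorphisms $\iota_n\colon Q_n\to A_n$ whose images fix $o_n$ and $y_n$.
- **(D3)** A subgroup $M_n\le Q_{n+1}^{X_n}$ that is normalised by $A_n$ and by $\Delta(Q_n)$ in $Q_{n+1}\wr A_n$, with $M_n\cap\Delta(Q_n)=1$. The group $D_n=M_n\Delta(Q_n)$ projects onto $Q_{n+1}$ in each coordinate.
- **(D4)** A finitely generated perfect group $S$, independent of $n$, and epimorphisms $\theta_n\colon S\to E_n:=M_nA_n$.

Define a homomorphism $\phi_n\colon D_n\to Q_n$ by $\phi_n(m\Delta(q))=q$ for $m\in M_n$. Let $T^{(n)}$ be the tree of finite words $x_nx_{n+1}\cdots$ with $x_i\in X_i$, and put $T=T^{(0)}$.

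A labelling $(\lambda_v)\in\prod_{v\in T}Q_{|v|}$ is *admissible* if, for all $n$ and all $v\in L_n$,
$$(\lambda_{vx})_{x\in X_n}\in D_n\qquad\text{and}\qquad\phi_n\big((\lambda_{vx})_{x\in X_n}\big)=\lambda_v .$$
The admissible labellings form a closed subgroup $\Lambda$ of the product.

**Theorem 5.1.** *There is a finitely generated just infinite branch group $G\le\operatorname{Aut}T$ with $C\cong\Lambda$ and $\kappa_n\le|Q_n|$ for all $n$. If the data do not depend on $n$, then $G$ is self-replicating and regular branch over a normal subgroup $H$ with $G/H\cong Q_0$.*

*Proof.* **Step 1: the groups.** Write $W_n=\operatorname{Aut}T^{(n)}=W_{n+1}\wr\mathrm{Sym}(X_n)$. For $q\in Q_n$, let $\delta_n(q)\in W_n$ apply $\iota_i(q)$ to the letter $x_i$, for every $i\ge n$. Then $\delta_n$ is an injective homomorphism. Its image $P_n$ acts faithfully on the first level of $T^{(n)}$.

We use $\delta_{n+1}$ to regard $Q_{n+1}\wr A_n$ as a subgroup of $W_n$. Then $\delta_n(q)=\Delta(q)\iota_n(q)$. Since $\Delta(q)$ commutes with $A_n$, (D3) gives
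$$P_n\text{ normalises }E_n,\qquad P_n\cap E_n=1,\qquad E_nP_n=D_nA_n .\tag{5.1}$$

For $i>n$ consider the vertex $o_n\cdots o_{i-2}\,y_{i-1}$ of $T^{(n)}$, which is $y_n$ when $i=n+1$. The subtree at this vertex is a copy of $T^{(i)}$, and these subtrees are disjoint. Let $\Pi_n\cong\prod_{i>n}E_i$ be the group of automorphisms that act on the $i$-th subtree as an element of $E_i$, for every $i>n$, and act trivially elsewhere.

The group $P_n$ fixes these vertices and has sections in $P_i$ at them. So it normalises $\Pi_n$ by (5.1). Since $\Pi_n$ fixes the first level, $\Pi_n\cap P_n=1$.

Let $\sigma_n\colon S\to\Pi_n$ be the homomorphism with components $\theta_i$. Thus
$$\sigma_n(s)=\big(o_n*\sigma_{n+1}(s)\big)\big(y_n*\theta_{n+1}(s)\big).\tag{5.2}$$
Let $S_n\le\Pi_n$ be generated by the $P_n$-conjugates of $\sigma_n(S)$. Then
$$S_n\le(o_n*S_{n+1})\times(y_n*E_{n+1}),\qquad S_n\cap P_n=1.\tag{5.3}$$
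Define
$$H_n=\langle E_n,S_n\rangle,\qquad G_n=H_nP_n,\qquad G=G_0 .$$
The group $H_n$ is generated by finitely many images of $S$, so it is finitely generated and perfect. It is normalised by $P_n$, so $G_n$ is a group in which $H_n$ is normal of finite index.

**Step 2: $H_n=H_{n+1}^{X_n}E_n$.** The group $H_{n+1}^{X_n}$ is normalised by $Q_{n+1}\wr A_n$ and contains $S_n$. This gives the inclusion $\subseteq$.

For the converse, take $a\in A_n$ fixing $o_n$ and moving $y_n$. By (5.2),
$$[\sigma_n(s),\sigma_n(s')^a]=o_n*\sigma_{n+1}([s,s'])\qquad(s,s'\in S).$$
As $S$ is perfect, $H_n$ contains $o_n*\sigma_{n+1}(S)$. By (5.2) it then contains $y_n*E_{n+1}$. Conjugating by $A_n$, we see that it contains $x*\sigma_{n+1}(S)$ and $x*E_{n+1}$ for all $x\in X_n$. The subgroup $D_n$ of $G_n$ normalises $H_n$ and projects onto each coordinate, so $H_n$ also contains $x*S_{n+1}$. Hence $H_{n+1}^{X_n}\le H_n$.

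**Step 3: $H_n\cap P_n=1$.** For $h\in H_n$, let $\ell(h)$ be the least number of factors from $S_n$ in an expression of $h$ as a product of elements of $E_n$ and $S_n$. We show that $h\in H_n\cap P_n$ implies $h=1$, by induction on $\ell=\ell(h)$ and for all $n$ at once. The case $\ell=0$ is (5.1).

Let $\ell\ge1$, and write $h=s_1^{e_1}\cdots s_\ell^{e_\ell}e$ with $s_i\in S_n$ and $e_i,e\in E_n$. Put $z_i=o_n^{e_i}\in X_n$. The first-level sections of $e_i$ lie in $P_{n+1}$, which normalises $S_{n+1}$ and $E_{n+1}$. So by (5.3), the element $s_i^{e_i}$ fixes the first level, its section at $z_i$ lies in $S_{n+1}$, and its other first-level sections lie in $E_{n+1}$. Thus $he^{-1}=(h_x)_{x\in X_n}$, where
$$h_x\in H_{n+1},\qquad\ell(h_x)\le\#\{i:z_i=x\}.$$
Also $he^{-1}\in Q_{n+1}\wr A_n$, so every $h_x$ lies in $P_{n+1}$.

Fix $x$. If some $z_i$ differs from $x$, then $h_x=1$ by induction. Otherwise $h_x\in S_{n+1}\cap P_{n+1}=1$. Therefore $h=e\in E_n\cap P_n=1$.

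**Step 4: the kernel.** By Step 3 there is an epimorphism $\varepsilon_n\colon G_n\to Q_n$ with kernel $H_n$ and $\varepsilon_n(\delta_n(q))=q$. By Step 2 and (5.1), $G_n=H_{n+1}^{X_n}D_nA_n$. So all first-level sections of elements of $G_n$ lie in $G_{n+1}$. The map $\varepsilon_n$ kills $H_{n+1}^{X_n}$, $M_n$ and $A_n$, and sends $\Delta(q)$ to $q$. Hence, for a tuple $g=(g_x)\in G_{n+1}^{X_n}$,
$$g\in G_n\iff(\varepsilon_{n+1}(g_x))_x\in D_n,\quad\text{and in that case}\quad\varepsilon_n(g)=\phi_n\big((\varepsilon_{n+1}(g_x))_x\big).\tag{5.4}$$

Put $H(n)=\prod_{v\in L_n}v*H_n$. By Step 2, these groups form a descending chain in $G$. In particular $G$ contains $v*A_{|v|}$ for every $v$, so it is level-transitive.

All level-$n$ sections of elements of $G$ lie in $G_n$. So $H(n)$ is normal of finite index in $G$. It follows that $G$ is a branch group, with $\kappa_n\le|G_n:H_n|=|Q_n|$.

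Since $H(n)$ is perfect, it lies in $\mathrm{Rist}(n)'$. By (F1), every non-trivial normal subgroup of $G$ contains some $H(n)$. Hence $G$ is just infinite, and
$$\widehat G=\varprojlim G/H(n),\qquad C=\varprojlim\mathrm{St}(n)/H(n).$$

By (5.4), the map $g\mapsto(\varepsilon_{|v|}(g|_v))_{|v|\le n}$ is a homomorphism from $\mathrm{St}(n)$ to the group of admissible labellings of the levels $0,\dots,n$. Its kernel is $H(n)$. It is surjective: choose elements of $G_n$ with the required labels at level $n$, and assemble them towards the root using (5.4). These maps are compatible with restriction of labellings, so $C\cong\Lambda$.

If the data do not depend on $n$, then neither do $G_n$ and $H_n$. So $G$ is self-similar, and it is regular branch over $H=H_0$ by Step 2. It is self-replicating because $H^{X_0}D_0$ projects onto $G$ in each coordinate. ∎

## 6. Proof of Theorem D

In (1) and (2) the data do not depend on $n$, and we omit the subscripts.

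### (1) Finite kernels

Let $X$ consist of two copies of the regular $Q$-set and five fixed points, two of which are $o$ and $y$. Then $Q$ acts faithfully by even permutations. Take $A=S=\mathrm{Alt}(X)$ and $M=1$.

The admissible labellings are the constant ones. So Theorem 5.1 gives $C\cong Q\cong G/K$ with $K=H$. As $C$ is finite and the factors in (3.1) are conjugate, $C\cap R(n)=1$ for large $n$. Hence $B=1$. ∎

### (2) Kernels of arbitrary class

The idea is borrowed from Shamir's secret sharing [12]: a polynomial of low degree has its value at $0$ determined by its values elsewhere.

Let $r=c+2$, and let $Q$ be the group of upper unitriangular $r\times r$ matrices over $\mathbb F_2$. It has class $c+1$. The subgroup $Z=\gamma_{c+1}(Q)$ consists of the matrices whose off-diagonal entries vanish outside position $(1,r)$, and $Q/Z$ has class $c$. Put
$$X=\mathbb F_2^{r+2}\setminus\{0\},\qquad A=\mathrm{GL}_{r+2}(\mathbb F_2),\qquad\iota(q)=q\oplus I_2,$$
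and let $o,y$ be the last two basis vectors. Then (D1) and (D2) hold.

Let $\mathcal P_k$ be the space of functions $X\to\mathbb F_2$ given by polynomials of degree at most $k$ with zero constant term. Let $\mathcal I$ be the space of functions $X\to\mathbb F_2$ whose values sum to $0$. These spaces are $A$-invariant. A monomial of degree less than $r+2$ omits a variable, so it sums to $0$ over $\mathbb F_2^{r+2}$. Also $|X|$ is odd. Hence
$$\mathcal P_1\subseteq\dots\subseteq\mathcal P_{r-1}\subseteq\mathcal I,\qquad\mathcal P_k\mathcal P_l\subseteq\mathcal P_{k+l},\qquad\mathbb F_2^X=\mathcal I\oplus\mathbb F_2\cdot1.\tag{6.1}$$

View $Q^X$ as the unitriangular group over the ring $\mathbb F_2^X$. Let $\mathfrak m$ be the space of strictly upper triangular matrices $(f_{ij})$ with
$$f_{1r}\in\mathcal I,\qquad f_{ij}\in\mathcal P_{j-i}\ \text{ for all other } i<j.$$
The $(1,r)$ entry of a factor never contributes to a product of two strictly upper triangular matrices. So by (6.1), $\mathfrak m$ is closed under products, and under multiplication on either side by constant strictly upper triangular matrices.

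Thus $M=1+\mathfrak m$ is a subgroup of $Q^X$ normalised by $\Delta(Q)$ and by $A$. By (6.1), $M\cap\Delta(Q)=1$. The group $D=M\Delta(Q)$ contains the diagonal, so (D3) holds.

Identify $\mathbb F_2^{r+2}$ with the field of order $2^{r+2}$, and let $a\in A$ be multiplication by a primitive element. Then $\langle a\rangle$ is transitive on $X$, so the centraliser of $a$ in $M$ is $M\cap\Delta(Q)=1$. The map $m\mapsto[m,a]$ from $M$ to $M$ is therefore injective, and hence onto. Since $A$ is perfect, so is $E=MA$. Thus (D4) holds with $S=E$.

Let $G$ be the group of Theorem 5.1, with its epimorphism $\varepsilon\colon G\to Q$. By (6.1), $Z^X\le D$ and $\phi(Z^X)=Z$. So (5.4) shows that $G$ is regular branch over $K=\varepsilon^{-1}(Z)$. The quotient $G/K\cong Q/Z$ is a $2$-group of class $c$.

The group $C\cong\Lambda\le Q^{X^*}$ has class at most $c+1$. By (4.7), $C/B$ has class at most $c$.

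Let $U$ be an open subgroup of $\Lambda$. For some $n$, it contains all admissible labellings that are trivial on the levels $0,\dots,n$. Fix $v\in X^n$. Given $m\in M$, label each vertex $vxw$ ($x\in X$, $w\in X^*$) by $m(x)$, and label all other vertices by $1$. This labelling is admissible, and we obtain an embedding of $M$ in $U$.

Evaluation at a point $x\in X$ maps $M$ onto $Q$, because some linear form takes the value $1$ at $x$. Hence $U$ has class exactly $c+1$.

Finally, suppose an open subgroup $U/B$ of $C/B$ had class less than $c$. Since $B\le Z(C^\circ)$, the open subgroup $U\cap C^\circ$ of $C$ would have class at most $c$. This is a contradiction. ∎

### (3) A universal kernel

We use Conder's theorem [2] that $\mathrm{Alt}(k)$ is a quotient of the perfect group $\Theta=\langle a,b\mid a^2,b^3,(ab)^7\rangle$ for every $k\ge168$.

Choose a sequence $F_0,F_1,\dots$ in which each $\mathrm{Alt}(k)$ with $k\ge168$ occurs once and all other terms are trivial. Since $f\to\infty$, we can place the non-trivial terms so sparsely that
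$$Q_n=F_0\times\dots\times F_{n-1}\qquad(Q_0=1)$$
has order at most $f(n)$ for every $n$.

Let $X_n$ consist of two copies of the regular $Q_n$-set and $168$ fixed points, two of which are $o_n$ and $y_n$. Put $A_n=\mathrm{Alt}(X_n)$ and $M_n=\Delta(F_n)$. Then $D_n=\Delta(Q_{n+1})$, and $E_n\cong F_n\times A_n$ is a quotient of $S=\Theta\times\Theta$. So (D1)–(D4) hold, and the group of Theorem 5.1 has $\kappa_n\le f(n)$.

A labelling is admissible exactly when, for each $v$, all children of $v$ carry the same label $(\lambda_v,\mu_v)$ for some $\mu_v\in F_{|v|}$. The elements $\mu_v$ can be chosen freely, so
$$C\cong\prod_{v\in T}F_{|v|}.\tag{6.2}$$
This group has no non-trivial abelian normal subgroup, so $B=1$. It contains $\prod_{k\ge168}\mathrm{Alt}(k)$. Hence it contains every countable product of finite groups, and so every second countable profinite group, as a closed subgroup. ∎

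### (4) An example on a regular tree

Let $Y=\{1,\dots,7\}$. First apply Theorem 5.1 to the constant data $X=Y$, $A=S=\mathrm{Alt}(7)$, $Q=1$. By Steps 1 and 2 of its proof, this gives a finitely generated perfect group $\Gamma=\Gamma\wr\mathrm{Alt}(7)$ acting on $Y^*$.

Now let $X_n=Y^{n+1}$, and let $A_n$ be the group induced by $\Gamma$ on $X_n$. It is an iterated wreath product of copies of $\mathrm{Alt}(7)$. Put $o_n=66\cdots6$ and $y_n=77\cdots7$. The $3$-cycle $(1\,2\,7)$, applied to the first letter, fixes $o_n$ and moves $y_n$.

Take $F_n=\mathrm{Alt}(\{1,\dots,5\})$ for all $n$, and define $Q_n$ and $M_n$ as in (3). Let $Q_n=\mathrm{Alt}(5)^n$ act coordinatewise on the first $n$ letters of the words in $X_n$. Then (D1)–(D4) hold with $S=\mathrm{Alt}(5)\times\Gamma$. As in (6.2), the resulting group $G$ has $C\cong\mathrm{Alt}(5)^{\mathbb N}$.

The tree $T$ is obtained from $Y^*$ by keeping only the levels $0,1,3,6,\dots$. At each vertex of level $n$ of $T$, every element of $G$ permutes the children by an element of $A_n$. So the action of $G$ extends to $Y^*$. Passing to an infinite subsequence of levels changes neither the branch property nor $C$. ∎
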